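\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vf}{{\varphi}}
\newcommand{\del}{{\delta}}
\newcommand{\Del}{{\Delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\om}{{\omega}}
\newcommand{\be}{{\beta}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Td}{{\mathbb T}^d}
\newcommand{\uP}{\overline{\mathbb P}}
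\newcommand{\lP}{\underline{\mathbb P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Transitions in nonconventional averaging]{Large deviations and
transitions between attractors in nonconventional averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F10 Secondary: 34C29, 60J05, 37A50}
\keywords{large deviations, nonconventional averaging, metastability,
Markov chains, commuting maps.}

\begin{abstract}\noindent
We describe the behavior on exponentially long time intervals of the slow motion
$\Xi(n)=\Xi(n-1)+\ve F\big(\Xi(n-1),X(q_1(n)),\ldots,X(q_\ell(n))\big)$.
Here $X$ is a Doeblin Markov chain and, for instance, $q_j(n)=jn$ for $j\leq k$
while the remaining $q_j$'s grow faster. The averaged motion may have several
attractors, such as fixed points and limit cycles. For any $k$ we find
logarithmic asymptotics of transition times between them, the metastable states
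on exponential time scales and large deviations of $\Xi(n)$ for all large $n$.
This answers a question left open by Kifer and Varadhan. We assume
nondegeneracy in the last variable and, beyond direct transitions, absence of
ties between transition costs. Though the slow motion anticipates its own noise,
the answers are those of the conventional problem driven by $\ell$ independent
chains. For $k\geq 2$ they differ, in general, from those suggested by large
deviations of nonconventional sums. Slow motions driven by several commuting
expanding maps are treated, too.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Sums of the form $\sum_{n=1}^mF(X(q_1(n)),\ldots,X(q_\ell(n)))$ are called
nonconventional after the ergodic averages which appear in the study of multiple
recurrence (see \cite{Fu}). Kifer and Varadhan \cite{KV} obtained large
deviations for such sums when $q_j(n)=jn$ for $j\leq k$ and the other $q_j$'s
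grow faster than linearly. They considered also the averaging setup, i.e. the
slow motion
\begin{equation}\label{1.1}
\Xi(n)=\Xi(n-1)+\ve F\big(\Xi(n-1),X(q_1(n)),\ldots,X(q_\ell(n))\big),
\quad n=1,2,\ldots,
\end{equation}
which on time intervals of order $1/\ve$ stays close to a solution of an
averaged differential equation. For $k=1$ they estimated probabilities of large
deviations from this solution on such intervals. Gaussian fluctuations around
it were studied in \cite{Ki3}.

When the averaged motion has several attractors these deviations, rare as they
are, determine the long time behavior, since sooner or later they carry the slow
motion from one attractor to another. In the conventional case $\ell=1$ the
resulting picture is due to Freidlin \cite{Fr1}, \cite{Fr2} (see also \cite{FW},
and \cite{Ki1}, \cite{Ki2} for dynamical systems). Transitions take times of
order $e^{\Del/\ve}$ with constants $\Del$ computed from an action functional,
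and on each time scale $e^{\rho/\ve}$ the motion is found near a definite
attractor, called its metastable state. Remark 2.6 of \cite{KV} raises the
problem of such transitions between fixed points and limit cycles in the
nonconventional setup and leaves it open. We solve it here for any $k$ under
the assumptions stated in Section \ref{sec2}.

There are two reasons why the conventional theory does not apply. First, each
$X(m)$ is used at several distant times, and so the action does not add up over
consecutive time intervals. Second, and this is the main difficulty, the slow
motion anticipates the noise. If $q_1(n)=n$ and $q_2(n)=2n$ then $\Xi(n)$
depends on $X(m)$ for even $m\leq 2n$, and these values will drive the motion
again up to the time $2n$. Hence we cannot restart the motion at stopping times.
Nor is it clear that this information is forgotten, since the phase on a limit
cycle is not contracted and near the boundary of a basin small differences are
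amplified. A union bound over initial points does not help either, because for
a given noise some of them may stay near such a boundary forever.

We will show that, nevertheless, the whole picture remains valid with the action
functional of the conventional system driven by independent chains
$X_1(q_1(n)),\ldots,X_\ell(q_\ell(n))$. For $k\geq 2$ this functional is not the
one obtained from the limit computed in \cite{KV} (see Remark \ref{rem2.4}).
Our method is to regard the first $\ell-1$ arguments as a random environment and
only the last one as a noise. We then prove that the Freidlin--Wentzell
asymptotics hold even if the initial point is chosen with full knowledge of the
future environment. To this end we replace probabilities by upper and lower
probabilities which are sub- and supermultiplicative at deterministic times, and
we eliminate attractors one by one.

Independent copies appeared in a related role in the Erd\H os--R\'enyi law for
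nonconventional sums \cite{Ki4}, which concerns single fluctuations, so that no
slow variable carries information from one of them to another. Successive
elimination of unstable states is a known tool for Markov chains with rare
transitions (see \cite{Sc}), and our analysis of direct transitions follows the
scheme of Chapter 6 in \cite{FW}. We consider discrete time and logarithmic
asymptotics only. We do not know whether the assumption that the last argument
acts in a nondegenerate way can be dropped.

The results are stated in Section \ref{sec2} and proved in Sections \ref{sec3}
and \ref{sec4}. In Section \ref{sec5} we extend them to slow motions driven by
commuting maps $x\mapsto b_jx\pmod 1$.

\section{Preliminaries and main results}\label{sec2}

Let $X(n),\,n\geq 0$ be a Markov chain on a Polish space $M$ with an arbitrary
initial distribution. As in \cite{KV} we assume that for some $n_0$, $C$ and a
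probability measure $\nu$ its transition probabilities satisfy
$C^{-1}\nu\leq P(n_0,x,\cdot)\leq C\nu$ for all $x\in M$. Then (see \cite{Do})
there is a unique invariant measure $\mu$, and for some $C_1,c_1>0$ and all
$n\geq n_0$,
\begin{equation}\label{2.1}
C^{-2}\leq\frac{dP(n,x,\cdot)}{d\mu}\leq C^2\quad\mbox{and}\quad
\Big|\frac{dP(n,x,\cdot)}{d\mu}-1\Big|\leq C_1e^{-c_1n}.
\end{equation}
We set $P(\infty,x,\cdot)=\mu$. The functions $q_1,\ldots,q_\ell$ are positive,
increasing and integer valued, and for some $c_0\in(0,1)$,
\begin{equation}\label{2.2}
\begin{gathered}
\lim_{n\to\infty}(q_j(n+1)-q_j(n))=a_j\in\{1,2,\ldots,\infty\},\quad j\leq\ell,\\
\lim_{n\to\infty}\big(q_{j+1}(n)-q_j([(1+c_0)n])\big)=\infty,\quad j<\ell.
\end{gathered}
\end{equation}
This covers the functions of \cite{KV} with any $k$, for which $a_j=j$ if
$j\leq k$ and $a_j=\infty$ otherwise. It covers also nonconstant polynomials
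with distinct leading terms, listed in the order of their growth.

In order to avoid conditions at infinity we let the slow motion (\ref{1.1})
evolve on the torus $\Td=\bbR^d/\bbZ^d$. The function
$F:\Td\times M^\ell\to\bbR^d$ is bounded, measurable and Lipschitz continuous in
the first argument uniformly in the others. The averaged motion is the flow
$\Phi_t$ of the vector field $\bar F(\xi)=\int F(\xi,\cdot)d\mu^\ell$.

Let $Y=(Y_1,\ldots,Y_\ell)$ consist of independent stationary Markov chains such
that $Y_j$ has the transition probability $P(a_j,\cdot,\cdot)$. Set
\begin{equation}\label{2.3}
H(\xi,\be)=\lim_{m\to\infty}\frac 1m\ln E\exp\sum_{n=1}^m
\langle\be,F(\xi,Y(n))\rangle,\quad\be\in\bbR^d.
\end{equation}
This is the logarithm of the simple leading eigenvalue of a positive operator.
It is analytic in $\be$, its $\be$-derivatives are continuous in $(\xi,\be)$ and
$\nabla_\be H(\xi,0)=\bar F(\xi)$. For a path $\vf:[0,T]\to\Td$ define
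\begin{equation}\label{2.4}
S(\vf)=\int_0^TL(\vf_t,\dot\vf_t)dt,\qquad
L(\xi,v)=\sup_\be\big(\langle\be,v\rangle-H(\xi,\be)\big),
\end{equation}
with $S(\vf)=\infty$ if $\vf$ is not absolutely continuous. Denote by $H^0,L^0$
and $S^0$ the same objects constructed by the function
\[
F^0(\xi,x_\ell)=\int F(\xi,x_1,\ldots,x_\ell)d\mu(x_1)\ldots d\mu(x_{\ell-1})
\]
in place of $F$. By Jensen's inequality $H\geq H^0$, and so $S\leq S^0$.
Throughout the paper we make the following two assumptions.

\smallskip
(A1) For each $\xi$ the Hessian of $H^0(\xi,\cdot)$ at $0$ is positive definite.

\smallskip
(A2) All $\om$-limit sets of $\Phi$ are contained in the union of finitely many
disjoint compact sets $K_1,\ldots,K_{N'}$, each of which is the $\om$-limit set
of one of its points. The sets $K_1,\ldots,K_N$, called attractors, are
asymptotically stable and the union of their basins is dense.

\smallskip
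If $a_\ell=\infty$ or $X(n)$'s are independent then (A1) means only that the
distribution of $F^0(\xi,\cdot)$ under $\mu$ is not concentrated on a hyperplane.
Condition (A2) holds for Morse--Smale flows, whose attractors are fixed points
and limit cycles, and it allows chaotic attractors, as well. We call an open
neighborhood $U$ of an attractor trapping if $\bar U$ lies in its basin and
$\Phi_t\bar U\subset U$ for all $t>0$. Sublevel sets of a Lyapunov function
provide arbitrarily small trapping neighborhoods.

Let $V(K_i,G)$ be the infimum of $S(\vf)$ over paths of any duration which lead
from $K_i$ to a set $G$. For distinct $i,j\leq N$ let $V_{ij}$ be the infimum of
$S(\vf)$ over paths from $K_i$ to $K_j$ which miss all other attractors. We will
see that $0<V_{ij}\leq\infty$.

Next, we eliminate attractors one by one. Start with $\cI_0=\{1,\ldots,N\}$,
$V^0_{ij}=V_{ij}$ and $\Del_0=0$. Given $\cI_s$ and $V^s_{ij}$ set
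\[
V^s_i=\min_{j\in\cI_s\setminus\{i\}}V^s_{ij},\qquad
\Del_{s+1}=\min_{i\in\cI_s}V^s_i,
\]
where the minimum over the empty set is $\infty$. If $\Del_{s+1}$ is finite and
equals $V^s_{ij}$ for exactly one pair $(i,j)=(i_{s+1},j_{s+1})$ then put
$\cI_{s+1}=\cI_s\setminus\{i_{s+1}\}$ and
\begin{equation}\label{2.5}
V^{s+1}_{ij}=\min\big(V^s_{ij},\,V^s_{ii_{s+1}}+V^s_{i_{s+1}j}-\Del_{s+1}\big)
\quad\mbox{for distinct }i,j\in\cI_{s+1}.
\end{equation}
Otherwise, stop and put $r=s$. Observe that $V^s_{ij}>\Del_s$, and so
$0=\Del_0<\Del_1<\cdots<\Del_{r+1}\leq\infty$. If there are no ties and each
attractor can be reached from any other one at a finite cost then $r=N-1$.

Our first result concerns transitions. The case $s=0$ of direct transitions
between neighboring attractors requires no assumptions about ties.

\begin{theorem}\label{thm2.1}
Let $0\leq s\leq r$, $i\in\cI_s$, $V^s_i<\infty$ and let $\Xi(0)$ be a point of
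the basin of $K_i$. For trapping neighborhoods $U_j$ of $K_j$ denote by $\tau$
the first time when $\Xi$ enters $\bigcup_{j\in\cI_s\setminus\{i\}}U_j$ and
define $J$ by $\Xi(\tau)\in U_J$. Then for any $\gam>0$ and all sufficiently
small $U_j$'s,
\begin{equation}\label{2.6}
\lim_{\ve\to 0}P\big\{|\ve\ln\tau-V^s_i|<\gam\ \mbox{ and }\
V^s_{iJ}=V^s_i\big\}=1
\end{equation}
and
\begin{equation}\label{2.7}
\limsup_{\ve\to 0}|\ve\ln E\tau-V^s_i|\leq\gam.
\end{equation}
\end{theorem}

In order to describe metastable states set $\pi_0(i)=i$, and let $\pi_s(i)=j_s$
if $\pi_{s-1}(i)=i_s$ while $\pi_s(i)=\pi_{s-1}(i)$ otherwise.

\begin{theorem}\label{thm2.2}
Let $\Xi(0)$ be a point of the basin of $K_i$, $0\leq s\leq r$ and
$\Del_s<\rho<\Del_{s+1}$. If $\ve\ln n(\ve)\to\rho$ as $\ve\to 0$ then for any
$\del>0$,
\begin{equation}\label{2.8}
\lim_{\ve\to 0}P\big\{\dist\big(\Xi(n(\ve)),K_{\pi_s(i)}\big)>\del\big\}=0.
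\end{equation}
\end{theorem}

Finally, we obtain large deviations of the slow motion beyond the last time
scale. Suppose that $r=N-1$. Put $W_i=0$ for the only element $i$ of $\cI_r$ and
define successively for $s=r,\ldots,1$ and then for $\eta\in\Td$,
\begin{equation}\label{2.9}
W_{i_s}=\min_{l\in\cI_s}\big(W_l+V^{s-1}_{li_s}\big)-\Del_s,\qquad
W(\eta)=\min_{i\leq N}\big(W_i+V(K_i,\{\eta\})\big).
\end{equation}

\begin{theorem}\label{thm2.3}
Let $r=N-1$, $\rho>\Del_r$ and let $\Xi(0)\in\Td$ be arbitrary. Then for any
closed set $G\subset\Td$,
\begin{equation}\label{2.10}
\limsup_{\ve\to 0}\ve\ln\sup_{n\geq e^{\rho/\ve}}P\{\Xi(n)\in G\}\leq
-\inf_{\eta\in G}W(\eta)
\end{equation}
and for any open set $G\subset\Td$,
\begin{equation}\label{2.11}
\liminf_{\ve\to 0}\ve\ln\inf_{n\geq e^{\rho/\ve}}P\{\Xi(n)\in G\}\geq
-\inf_{\eta\in G}W(\eta).
\end{equation}
\end{theorem}

\begin{remark}\label{rem2.4}
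One might expect that $H$ should be replaced above by the limit
\[
Q(\xi,\be)=\lim_{m\to\infty}\frac 1m\ln E\exp\sum_{n=1}^m
\big\langle\be,F\big(\xi,X(q_1(n)),\ldots,X(q_\ell(n))\big)\big\rangle
\]
studied in \cite{KV}. For $k\geq 2$ this gives wrong answers. Let $d=1$,
$q_1(n)=n$, $q_2(n)=2n$, let $X(n)=\pm1$ be independent and symmetric, and take
$F=b(\xi)+x_1+x_2$ with a smooth function $b$ having simple zeros and satisfying
$|b|<2$. In $\sum_{n\leq m}(X(n)+X(2n))$ about $m/2$ variables occur twice and
about $m$ variables occur once. Hence
\[
Q=\be b+\tfrac12\ln\cosh 2\be+\ln\cosh\be>\be b+2\ln\cosh\be=H
\quad\mbox{for }\be\ne 0.
\]
The cost of crossing an interval against the flow is the integral of
$|\be(\xi)|$ over it, where $\be(\xi)$ is the nonzero root of $H(\xi,\be)=0$.
Thus $Q$ would predict exponentially shorter transition times than the true ones.
\end{remark}

\section{Slow motion in a random environment}\label{sec3}

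\subsection{Reduction to upper and lower probabilities}\label{subsec3.1}

Let $X_1,\ldots,X_\ell$ be independent copies of $X$. We call the Markov chain
$\om(n)=(X_1(q_1(n)),\ldots,X_{\ell-1}(q_{\ell-1}(n)))$ the environment and the
Markov chain $y(n)=X_\ell(q_\ell(n))$ the noise. For a starting time $a$ consider
\begin{equation}\label{3.1}
\xi_t=\xi_{t-1}+\ve F\big(\xi_{t-1},\om(a+t),y(a+t)\big),\quad t=1,2,\ldots
\end{equation}
Denote by $\Pi^\om_{a,\xi,y}$ the distribution of $(\xi_t)_{t\geq 0}$ when the
environment is fixed, $\xi_0=\xi$ and $y(a)=y$. Denote by $E_{a,w}$ the
expectation over the environment given $\om(a)=w$. By an event we will mean a
Borel set of sequences $(\xi_t)$ which depends on finitely many coordinates.
For an event $\cE$ and a Borel set $U\subset\Td$ define
\[
\uP(U;\cE)=\sup_{a,w}E_{a,w}\sup_{\xi\in U,\,y\in M}\Pi^\om_{a,\xi,y}(\cE),
\qquad
\lP(U;\cE)=\inf_{a,w}E_{a,w}\inf_{\xi\in U,\,y\in M}\Pi^\om_{a,\xi,y}(\cE),
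\]
where $a$ runs over integers $a\geq\ve^{-1/2}$. The integrands are universally
measurable. If $U=\Td$ we write just $\uP(\cE)$ and $\lP(\cE)$. The point of
this definition is that the initial point may depend on the whole environment.

Clearly, $\lP(U;\cE)=1-\uP(U;\cE^c)$, the function $\uP(U;\cdot)$ is subadditive
and $\lP(U;\cdot)$ is superadditive on disjoint events. Suppose that $\cE$
depends on $\xi_0,\ldots,\xi_t$ and implies $\xi_t\in U'$. Denote by $\cE*\cE'$
the event that $\cE$ occurs and $(\xi_{t+u})_{u\geq 0}\in\cE'$. Applying the
Markov property at the time $a+t$, first to the pair formed by the slow variable
and the noise and then to the environment, we obtain
\begin{equation}\label{3.2}
\uP(U;\cE*\cE')\leq\uP(U;\cE)\,\uP(U';\cE'),\qquad
\lP(U;\cE*\cE')\geq\lP(U;\cE)\,\lP(U';\cE').
\end{equation}
In particular, let $\sigma$ be the first time $t\geq 1$ when $\xi_t$ belongs to a
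given set. Then
\begin{equation}\label{3.3}
\lP(\sigma\leq u)\geq p\quad\mbox{implies}\quad
\uP(\sigma>t)\leq(1-p)^{[t/u]}\ \mbox{ for all }t\geq 0.
\end{equation}

The following lemma is the only link between (\ref{1.1}) and (\ref{3.1}).

\begin{lemma}\label{lem3.1}
There exists $C_2$ such that if $\ve$ is small, $a\geq\ve^{-1/2}$ and $\cE$
depends only on $\xi_t$ with $t\leq c_0a$ then the event
$\cE_a=\{(\Xi(a+t))_{t\geq 0}\in\cE\}$ satisfies
\begin{equation}\label{3.4}
P\{\Xi(a)\in U,\ \cE_a\}\leq C_2\uP(U;\cE)\quad\mbox{and}\quad
P(\cE_a)\geq C_2^{-1}\lP(\cE).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{2.2}) the intervals $[q_j(a),q_j([(1+c_0)a])]$, $j=1,\ldots,\ell$ follow
each other with gaps larger than $n_0$, and $q_1(a)\geq n_0$. Hence the
$\sigma$-algebra generated by $X(m)$, $m\leq q_\ell(a)$ determines both $\Xi(a)$
and the values $\tilde\om(n)=(X(q_j(n)))_{j<\ell}$ for $a\leq n\leq(1+c_0)a$.
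By the Markov property the conditional probability of $\cE_a$ with respect to
this $\sigma$-algebra equals
$\Pi^{\tilde\om}_{a,\Xi(a),X(q_\ell(a))}(\cE)$. We bound it by the supremum or
the infimum over the last two indices, which are functions of $\tilde\om$ only.
By (\ref{2.1}) the distribution of $\tilde\om$ on this time interval has a
density between $C^{-2\ell}$ and $C^{2\ell}$ with respect to the distribution
of $\om$ constructed by stationary copies, and (\ref{3.4}) follows.
\end{proof}

\subsection{Time intervals of order $1/\ve$}\label{subsec3.2}

We will use the conventional large deviations theorem in averaging (see
\cite{Fr2}, Section 7.4 in \cite{FW}, and Theorem 2.5 of \cite{KV} with
$\ell=1$). Namely, let the slow motion be driven by the Doeblin chain $Y$ and
start at a fixed point. Identify $(\xi_t)$ with the polygonal path which equals
$\xi_t$ at the time $\ve t$. Then these paths on $[0,T]$ satisfy both large
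deviations bounds in the uniform topology with the speed $1/\ve$ and the rate
functional $S$ restricted to paths with this initial point. Moreover, the sets
$\{S\leq c\}$ of paths on $[0,T]$ are compact. The same is true for $F^0$ and
$S^0$.

Since $H$ is differentiable in $\be$, the action vanishes only on orbits of
$\Phi$. Hence $S$ has a positive infimum on any closed set of paths on $[0,T]$
which contains no orbits. This yields $V_{ij}>0$. Indeed, take a trapping
neighborhood $U$ of $K_i$. Any path from $K_i$ to $K_j$, continued by an orbit,
contains a piece of unit duration which starts in $\bar U$ and ends outside
of $U$.

For a path $\vf$ denote by $\cT(\vf,\del)$ the event that the polygonal path
stays within the distance $\del$ of $\vf$ while the latter is defined.

\begin{lemma}\label{lem3.2}
(i) For any closed set $\cC$ of paths on $[0,T]$,
\[
\limsup_{\ve\to0}\ve\ln\uP(\cC)\leq-\inf_{\vf\in\cC}S(\vf).
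\]

(ii) For any $\vf$ and $\del>0$ there is a neighborhood $B$ of $\vf_0$ such that
\[
\liminf_{\ve\to0}\ve\ln\lP(B;\cT(\vf,\del))\geq-S(\vf).
\]

(iii) Let $\Gamma\subset\Td$ be compact and $\gam>0$. Suppose that for each
$\xi\in\Gamma$ there are a path $\vf^\xi$ starting at $\xi$ with
$S^0(\vf^\xi)<\gam$ and $\del_\xi>0$ such that
$\cT(\vf^\xi,\del_\xi)\subset\cE$ for all small $\ve$. Then
$\lP(\Gamma;\cE)\geq e^{-\gam/\ve}$ for all small $\ve$.
\end{lemma}
\begin{proof}
We start with three observations. First, by Gronwall's inequality two solutions
of (\ref{3.1}) which start at a distance $\del'$ and have the same driving
sequences after the first $n_0$ steps stay within $C_T(\del'+\ve)$ of each other
for $T/\ve$ steps. Second, by (\ref{2.1}) after $n_0$ steps both the environment
and the noise have distributions comparable with the stationary ones up to a
constant factor, whatever $w$ and $y$ are. Third, by (\ref{2.1}) and (\ref{2.2})
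the distribution of $O(1/\ve)$ consecutive values of stationary $(\om,y)$ after
the time $a\geq\ve^{-1/2}$ is comparable with that of $Y$ up to a factor
$e^{o(1/\ve)}$.

It follows that $\uP(\cC)$ is at most $e^{o(1/\ve)}$ times the sum, over a fixed
finite net of initial points, of probabilities that the motion driven by $Y$
falls in a small closed neighborhood of $\cC$. The infimum of $S$ over this
neighborhood tends to its infimum over $\cC$ as the neighborhood shrinks,
which yields (i). Similarly, if $B$ is small then $\lP(B;\cT(\vf,\del))$ is at
least $e^{-o(1/\ve)}$ times the probability of $\cT(\vf,\del/2)$ for the motion
driven by $Y$ and starting at $\vf_0$. This yields (ii).

For (iii) fix $\vf=\vf^\xi$ and $\del=\del_\xi$ and let the noise be stationary.
Let $\xi^0_t$ solve (\ref{3.1}) with $F^0$ in place of $F$ and $\xi^0_0=\xi$. The
event $A$ that its polygonal path stays within $\del/4$ of $\vf$ depends only on
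the noise, and its probability is at least $e^{-(S^0(\vf)+o(1))/\ve}$. For any
fixed noise the differences
\[
D_t=F(\xi^0_{t-1},\om(a+t),y(a+t))-F^0(\xi^0_{t-1},y(a+t))
\]
are bounded functions of $\om(a+t)$ with zero mean under $\mu^{\ell-1}$. By
(\ref{2.1}), $E_{a,w}|D_1+\cdots+D_t|^2=O(t)$. Using Chebyshev's inequality on a
finite grid of times and then Gronwall's inequality we see that the solution
$\xi_t$ starting at $\xi$ stays within $\del/4$ of $\xi^0_t$ for a set of
environments of probability tending to one, uniformly in $a$, $w$ and the noise.
By Fubini's theorem and Markov's inequality there is a set of environments of
probability tending to one for which $\cT(\vf,\del/2)$ has conditional
probability at least $1/2$ given $A$. By the first two observations, for these
environments
\[
\Pi^\om_{a,\xi',y}(\cE)\geq e^{-(S^0(\vf)+o(1))/\ve}
\]
for all $y$ and all $\xi'$ in a neighborhood of $\xi$ which does not depend on
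$\ve$. It remains to cover $\Gamma$ by finitely many such neighborhoods and to
intersect the corresponding sets of environments.
\end{proof}

The assertion (iii) says that the noise alone can steer all initial points in
one and the same environment. We will apply it to the following paths.

\begin{lemma}\label{lem3.3}
Let $K$ be one of the sets $K_1,\ldots,K_{N'}$, let $O$ be its neighborhood and
$\gam>0$. Then there are $\del,T>0$ such that any two points in the
$\del$-neighborhood of $K$ can be joined inside $O$ by a path of duration exactly
$T$ with $S^0<\gam$.
\end{lemma}
\begin{proof}
By (A1), compactness and convexity,
$H^0(\xi,\be)\geq\langle\be,\bar F(\xi)\rangle+c\min(|\be|^2,|\be|)$ for some
$c>0$ and all $\xi,\be$. Hence $L^0(\xi,\bar F(\xi)+v)=O(|v|^2)$ for small $v$,
uniformly in $\xi$. It follows that a jump of size $\del$ before or after a
piece of an orbit can be spread linearly over a unit of time at the cost
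$O(\del^2)$. It follows also that a piece of an orbit of a long duration $T$ can
be slowed down, so as to gain a delay of at most $T_1$, at the cost $O(T_1^2/T)$.

By (A2) for each $\del$ there is a piece of an orbit in $K$, of some duration
$T_1$, which passes within $\del$ of any given point of $K$ and at least two
units of time later within $\del$ of any other given point. Now jump from the
first point to $K$, follow the flow for the time $T-T_1$, jump to this piece,
follow it until it comes close to the second point and jump there. Spread the
three jumps and slow down the first part so that the duration becomes $T$. The
total cost is $O(\del^2+T_1^2/T)$, and so it suffices to choose first $\del$ and
then $T$.
\end{proof}

\subsection{Direct transitions}\label{subsec3.3}

Take trapping neighborhoods $U_1,\ldots,U_N$ of the attractors and set
\[
h=[1/\ve],\qquad\cU_s=\bigcup_{i\in\cI_s}U_i,\qquad
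\tau_s=\min\{t\geq 1:\xi_t\in\cU_s\},
\]
\[
\Theta_s=\sum_{t\geq 0}\uP(\tau_s>t),\qquad
\Sigma^s_{ij}=\sum_{t\geq 1}\uP(U_i;\,\tau_s=t,\ \xi_t\in U_j)
\quad\mbox{for distinct }i,j\in\cI_s.
\]
Since each term here has its own supremum, $\Sigma^s_{ij}$ allows the initial
point to be adapted also to the duration of a transition.

We will need two more kinds of events. Let $\cB_s(t)$ be the event that the path
visits $\cU_s$ during $[0,t-h]$ but $\xi_t\notin\cU_s$. Next, for integers
$T_0\leq T_s$, which will be specified later, let $\cA^s_{ij}$ be the event that
during $[0,T_s]$ the path visits $\cU_s$ only in $U_i\cup U_j$, it does not visit
$U_j$ during $[0,T_s-T_0]$ and $\xi_{T_s}\in U_j$.

In what follows all estimates hold for sufficiently small $\ve$. An upper bound
by $e^{-\infty/\ve}$ means a bound by $e^{-A/\ve}$ for each fixed $A$, and a
lower bound by $e^{-\infty/\ve}$ is void.

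\begin{proposition}\label{prop3.4}
For any $\ka>0$ and all sufficiently small trapping neighborhoods the following
assertions hold true.

(a) For each $\gam>0$, $\uP(\tau_0>[e^{\gam/\ve}])\leq 1/2$. In particular,
$\Theta_0=e^{o(1/\ve)}$.

(b) $\Sigma^0_{ij}\leq e^{-(V_{ij}-\ka)/\ve}$, and for each closed set $G$,
\begin{equation}\label{3.5}
\sum_{t\geq 0}\uP(U_i;\,\tau_0>t,\ \xi_t\in G)\leq e^{-(V(K_i,G)-\ka)/\ve}.
\end{equation}

(c) There is $T_0=O(1/\ve)$ such that
$\lP(U_i;\cA^0_{ij})\geq e^{-(V_{ij}+\ka)/\ve}$ for all $i\ne j$. For each open
set $G$ there is $t=O(1/\ve)$ such that
\begin{equation}\label{3.6}
\lP(U_i;\,\xi_t\in G)\geq e^{-(V(K_i,G)+\ka)/\ve}.
\end{equation}

(d) $\sup_t\uP(\cB_0(t))\to 0$ as $\ve\to 0$.
\end{proposition}
\begin{proof}
(a) The open sets $\Phi_{-T}\cU_0$ increase in $T$ and their union is dense.
Hence for each $\del$ one of them is $\del$-dense. Spreading one jump as in Lemma
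\ref{lem3.3} we obtain from each point a path of a fixed duration $T$ which ends
in $\cU_0$ and has $S^0<\gam/2$. By Lemma \ref{lem3.2}(iii),
$\lP(\tau_0\leq T/\ve)\geq e^{-\gam/2\ve}$, and (a) follows from (\ref{3.3}).

(b) Choose also neighborhoods $U_b$ of $K_b$ for $N<b\leq N'$. We take all
$U_b$, $b\leq N'$ with disjoint closures and so small that by Lemma \ref{lem3.3}
any two points of $\bar U_b$ can be joined at a cost less than $\ka/4N'$ by a
path which misses the sets $K_{b'}$, $b'\ne b$. Set $\cU'=\bigcup_{b\leq N'}U_b$
and for $b\ne b'$,
\[
R(b,b')=\sum_{u\geq 1}\uP\big(U_b;\ \xi_u\in U_{b'},\
\xi_t\notin\cU'\mbox{ for }0<t<u\big).
\]
Let $v(b,b')$ be the infimum of $S$ over paths from $\bar U_b$ to $\bar U_{b'}$
which miss all attractors other than $K_b$ and $K_{b'}$. We claim that
\begin{equation}\label{3.7}
\limsup_{\ve\to0}\ve\ln R(b,b')\leq-v(b,b').
\end{equation}
Indeed, the events with $u\leq T/\ve$ lie in the closed set of paths on $[0,T]$
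which start in $\bar U_b$ and reach $\bar U_{b'}$ keeping until then at least
some fixed positive distance from the other attractors. There are $O(1/\ve)$ such
terms and Lemma \ref{lem3.2}(i) applies to them. Next, take an open neighborhood
$O$ of $\bigcup_bK_b$ with $\bar O\subset\cU'$. By (A2) and compactness each
orbit enters $O$ within some fixed time $T'$. Hence by Lemma \ref{lem3.2}(i) the
upper probability of avoiding $\cU'$ for $[T'/\ve]+1$ steps is at most
$e^{-c/\ve}$ with $c>0$. By (\ref{3.2}) the terms with $u>T/\ve$ add up to at
most $e^{-A/\ve}$, where $A\to\infty$ as $T\to\infty$. This proves (\ref{3.7}).

Now consider a path with $\xi_0\in U_i$, $\tau_0=t$ and $\xi_t\in U_j$. Put
$b_0=i$ and let $U_{b_1}$ be the first set it visits after the time $0$. If
$b_1\ne j$, go to its last visit to $U_{b_1}$ before $t$, let $U_{b_2}$ be the
next set visited, and so on until $b_m=j$. The indices $b_1,\ldots,b_{m-1}$ are
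distinct and larger than $N$. Thus the path consists of $m$ pieces of the kind
counted in $R(b_{p-1},b_p)$, separated by $m-1$ waiting periods without visits to
$\cU_0$. Summing over the durations of all these parts we obtain from (\ref{3.2})
that
\begin{equation}\label{3.8}
\Sigma^0_{ij}\leq\sum_{b_1,\ldots,b_{m-1}}\Theta_0^{m-1}
\prod_{p=1}^mR(b_{p-1},b_p).
\end{equation}
Connecting nearly optimal paths to each other and to $K_i$, $K_j$ by the cheap
paths chosen above, we see that $\sum_pv(b_{p-1},b_p)\geq V_{ij}-\ka/2$. Now the
first assertion follows from (a), (\ref{3.7}) and (\ref{3.8}). The proof of
(\ref{3.5}) is the same, except that the last piece, possibly of zero duration,
leads from the last visit to $\cU'$ to the set $G$, and we impose no restrictions
on paths in the definition of its cost.

(c) For each finite $V_{ij}$ fix a path $\vf$ from $K_i$ to $K_j$ which misses
the other attractors and has $S(\vf)<V_{ij}+\ka/3$. If the neighborhoods are
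small then for some $\del$ the event $\cT(\vf,\del)$ forces the path to miss
$U_l$, $l\ne i,j$ and to end in $U_j$. Take $B$ from Lemma \ref{lem3.2}(ii). From
each point of $\bar U_i$ follow the flow for a fixed long time and then go to
$\vf_0$ by Lemma \ref{lem3.3}. These paths have the same duration, miss
$\bar U_l$ for $l\ne i$ and have $S^0<\ka/3$. By Lemma \ref{lem3.2}(iii), with
lower probability at least $e^{-\ka/3\ve}$ the motion starting in $U_i$ is in $B$
after a fixed number of steps without visiting $U_l$, $l\ne i$. It remains to
apply Lemma \ref{lem3.2}(ii) and (\ref{3.2}). The total duration can be made the
same for all pairs by continuing $\vf$ along an orbit in $K_j$, which costs
nothing. The same argument with a path from $K_i$ to $G$ yields (\ref{3.6}).

(d) Since $U_i$ is trapping, Lemma \ref{lem3.2}(i) gives $c>0$ such that
\begin{equation}\label{3.9}
\uP\big(U_i;\ \xi_u\notin U_i\mbox{ for some }u\in[h,2h]\big)\leq e^{-c/\ve}.
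\end{equation}
On $\cB_0(t)$ let $u$ be the last visit to $\cU_0$ during $[0,t-h]$. If
$u\geq t-2h$ then the event in (\ref{3.9}) occurs starting from the time $u$,
since $\xi_t\notin\cU_0$. If $u<t-2h$ then $\xi_{u+h}\notin\cU_0$, and after that
the path avoids $\cU_0$ for $t-2h-u$ more steps. Summing over $u$ we obtain
$\uP(\cB_0(t))\leq Ne^{-c/\ve}(h+1+\Theta_0)$, which tends to zero by (a).
\end{proof}

\section{Exponentially long time intervals}\label{sec4}

\subsection{Elimination of attractors}\label{subsec4.1}

Set $\ka_s=10^s\ka$ and $\la=10^{N+1}\ka$. We take $\ka$ so small that any two
different numbers among $0$ and finite $V^s_{ij}$, $s\leq r$ differ by more than
$4\la$. Then we fix neighborhoods as in Proposition \ref{prop3.4}.

\begin{proposition}\label{prop4.1}
For each $s=0,\ldots,r$ there are integers $t_s,T_s\leq e^{(\Del_s+\ka_s)/\ve}$
such that for all distinct $i,j\in\cI_s$,

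$(a_s)$ \ $\uP(\tau_s>t_s)\leq 1/2$, and so $\uP(\tau_s>t)\leq 2^{-[t/t_s]}$ and
$\Theta_s\leq 2t_s$;

$(b_s)$ \ $\Sigma^s_{ij}\leq e^{-(V^s_{ij}-\ka_s)/\ve}$;

$(c_s)$ \ $\lP(U_i;\cA^s_{ij})\geq e^{-(V^s_{ij}+\ka_s)/\ve}$;

$(d_s)$ \ $\sup_t\uP(\cB_s(t))\to 0$ as $\ve\to0$.
\end{proposition}

For $s=0$ this is contained in Proposition \ref{prop3.4}. Before making the
induction step we derive some consequences of $(a_s)$--$(d_s)$. First, $(a_s)$
and $(d_s)$ yield
\begin{equation}\label{4.1}
\sup_{t\geq h(t_s+1)}\uP(\xi_t\notin\cU_s)\to 0\quad\mbox{as }\ve\to0.
\end{equation}
Next, denote by $\cS^s_i(t)$ the event that during $[0,t]$ the path visits
$\cU_s$ only in $U_i$ and $\xi_t\in U_i$.

\begin{lemma}\label{lem4.2}
Assume $(a_s)$--$(d_s)$ and let $i\in\cI_s$. If $v\leq V^s_i$ is finite then
\begin{equation}\label{4.2}
\lP(U_i;\cS^s_i(t))\geq 1/2\quad\mbox{for}\quad h\leq t\leq e^{(v-2\ka_s)/\ve}.
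\end{equation}
If $V^s_i<\infty$ and $\sigma$ is the first time $t\geq 1$ when
$\xi_t\in\cU_s\setminus U_i$ then
\begin{equation}\label{4.3}
\uP\big(\sigma>[e^{(V^s_i+3\ka_s)/\ve}]\big)\leq 1/2.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the path starts in $U_i$ and $\cS^s_i(t)$ fails. Then either
$\cB_s(t)$ occurs or at some time $u<t$ the path is in $U_i$ and its next visit
to $\cU_s$ is in some $U_j$, $j\ne i$. The upper probability of this is at most
$\uP(\cB_s(t))+t\sum_j\Sigma^s_{ij}$, which tends to zero, and (\ref{4.2})
follows.

Now put $T=[e^{(V^s_i-2\ka_s)/\ve}]$, which is exponentially larger than $t_s$
and $T_s$. Choose $j$ with $V^s_{ij}=V^s_i$ and consider the events
$\cS^s_i(u)*\cA^s_{ij}$ for all multiples $u$ of $T_0$ in $[h,T]$. They are
disjoint, since on such an event the first visit to $U_j$ lies in
$(u+T_s-T_0,u+T_s]$. By superadditivity, (\ref{3.2}), (\ref{4.2}) and $(c_s)$,
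\[
\lP(U_i;\,\sigma\leq 2T)\geq\frac{T}{4T_0}e^{-(V^s_i+\ka_s)/\ve}
\geq 2e^{-4\ka_s/\ve}.
\]
By (\ref{4.1}), $\lP(\xi_T\in\cU_s)\geq 1/2$. A path with $\xi_T\in\cU_s$ either
has $\sigma\leq T$ or is in $U_i$ at the time $T$. Hence by (\ref{3.2}),
$\lP(\sigma\leq 3T)\geq e^{-4\ka_s/\ve}$, and (\ref{4.3}) follows from
(\ref{3.3}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4.1}]
Suppose that $(a_s)$--$(d_s)$ hold true for some $s<r$ and write $e=i_{s+1}$ for
the index being eliminated (so that $U_e$ is its neighborhood and
$V^s_e=\Del_{s+1}$). Applying (\ref{4.3}) to this index we obtain $(a_{s+1})$
with $t_{s+1}=[\exp((\Del_{s+1}+3\ka_s)/\ve)]$.

Consider a path from $U_i$, $i\in\cI_{s+1}$ whose next visit to $\cU_{s+1}$ is in
$U_j$. If it does not visit $U_e$ on the way then it is counted in
$\Sigma^s_{ij}$. Otherwise, cut it at the first and the last of its visits to
$U_e$. The middle part avoids $\cU_{s+1}$, and so summing over the three
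durations we obtain from (\ref{3.2}) that
\[
\Sigma^{s+1}_{ij}\leq\Sigma^s_{ij}+\Sigma^s_{ie}\,\Theta_{s+1}\,\Sigma^s_{ej}.
\]
Together with (\ref{2.5}) this yields $(b_{s+1})$.

Next, put $T_{s+1}=[\exp((\Del_{s+1}-2\ka_s)/\ve)]$. Observe that (\ref{4.2})
holds for all $i\in\cI_s$ and $h\leq t\leq T_{s+1}$. If $V^{s+1}_{ij}=V^s_{ij}$
then $(c_{s+1})$ follows from
$\cA^{s+1}_{ij}\supset\cS^s_i(T_{s+1}-T_s)*\cA^s_{ij}$. Otherwise, we use that
$\cA^{s+1}_{ij}$ contains the events
\[
\cS^s_i(u)*\cA^s_{ie}*\cS^s_e(T_{s+1}-u-2T_s)*\cA^s_{ej},
\]
where $u$ runs over multiples of $T_0$ in $[h,T_{s+1}/2]$. They are disjoint,
since they place the first visit to $U_e$ in disjoint intervals. Hence
\[
\lP(U_i;\cA^{s+1}_{ij})\geq\frac{T_{s+1}}{16T_0}
\exp\big(-(V^s_{ie}+V^s_{ej}+2\ka_s)/\ve\big),
\]
and $(c_{s+1})$ follows from (\ref{2.5}).

Finally, on $\cB_{s+1}(t)$ either $\cB_s(t)$ occurs or $\xi_t\in U_e$. In the
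latter case the last visit to $\cU_{s+1}$ before $t$ is in some $U_l$, the next
visit to $\cU_s$ is in $U_e$, and after that the path avoids $\cU_{s+1}$ until
the time $t$. Therefore,
\begin{equation}\label{4.4}
\uP(\cB_{s+1}(t))\leq\uP(\cB_s(t))+
\sum_{l\in\cI_{s+1}}\Sigma^s_{le}\,\Theta_{s+1}.
\end{equation}
Since $\Del_{s+1}$ is attained at only one pair, $V^s_{le}>\Del_{s+1}+4\la$ for
all $l\in\cI_{s+1}$. Hence the last sum tends to zero, proving $(d_{s+1})$.
\end{proof}

\subsection{Transition times and metastable states}\label{subsec4.2}

Now we return to the motion (\ref{1.1}) and prove Theorems \ref{thm2.1} and
\ref{thm2.2}. Lemma \ref{lem3.1} applies only to time intervals which are short
compared with their distance from the origin. For this reason we use the
estimates of level $s$ only after the time
$\theta_s=[e^{(\Del_s+\la)/\ve}]$, which is exponentially larger than $t_s$. By
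(\ref{4.1}) and Lemma \ref{lem3.1} applied to the last $h(t_s+1)$ steps before
$n$,
\begin{equation}\label{4.5}
\sup_{n\geq\theta_s}P\{\Xi(n)\notin\cU_s\}\to 0\quad\mbox{as }\ve\to0.
\end{equation}
We say that an $s$-transition from $l$ to $j\ne l$ starts at the time $a$ if
$\Xi(a)\in U_l$ and the next visit of $\Xi$ to $\cU_s$ is in $U_j$. By Lemma
\ref{lem3.1} and $(a_s)$ this has probability at most
$C_2\Sigma^s_{lj}+C_22^{-[c_0a/t_s]}$. Summing over $a$ we obtain that
\begin{equation}\label{4.6}
P\{\mbox{an $s$-transition from $l$ to $j$ starts in }[\theta_s,n]\}
\leq C_2n\Sigma^s_{lj}+o(1),
\end{equation}
where $o(1)$ does not depend on $n$.

Let $\Xi(0)$ be a point of the basin of $K_i$. We claim that for each $s\leq r$
with probability tending to one
\begin{equation}\label{4.7}
\begin{gathered}
\Xi(\theta_s)\in U_{\pi_s(i)}\ \mbox{ and, if }i\in\cI_s,\mbox{ then}\\
\Xi(n)\notin\cU_s\setminus U_i\ \mbox{ for all }n\leq\theta_s.
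\end{gathered}
\end{equation}

Consider first $s=0$. Fix, independently of $\ka$, a trapping neighborhood $U^*$
of $K_i$ and a compact subset $D$ of its basin whose interior contains
$\bar U^*$ and the forward orbit of $\Xi(0)$. We may assume that $D$ misses
$U_l$ for $l\ne i$. Take $A>2/c_0$ with $\Phi_A\Xi(0)\in U^*$. During the first
$\del/\ve$ steps $\Xi$ moves by $O(\del)$. Cut $[\del/\ve,A/\ve]$ into finitely
many intervals of length at most $c_0\del/\ve$. By Lemmas \ref{lem3.1} and
\ref{lem3.2}(i), on each of them $\Xi$ deviates from an orbit by a quantity which
tends to zero in probability. Since $\del$ is arbitrary, with probability tending
to one $\Xi$ stays in $D$ until the time $[A/\ve]$ and is then in $U^*$. By the
same lemmas there is $c^*>0$, independent of $\ka$, with the following property.
For each $a\geq[A/\ve]$ the probability that $\Xi(a)\in U^*$, while $\Xi$ leaves
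$D$ in the next $h$ steps or $\Xi(a+h)\notin U^*$, is at most $e^{-c^*/\ve}$.
Taking $\ka$ so small that $\la<c^*$ we see that with probability tending to one
$\Xi$ stays in $D$ until the time $\theta_0$. Together with (\ref{4.5}) this
gives (\ref{4.7}) for $s=0$.

Now assume (\ref{4.7}) for some $s<r$. By (\ref{4.6}), $(b_s)$ and the choice of
$\ka$, with probability tending to one the only $s$-transitions which start in
$[\theta_s,\theta_{s+1}]$ are those from $i_{s+1}$ to $j_{s+1}$. Then during this
interval $\Xi$ visits $\cU_s$ only in $U_{\pi_s(i)}\cup U_{\pi_{s+1}(i)}$. By
(\ref{4.5}) it is in $\cU_{s+1}$ at the time $\theta_{s+1}$, and so it is in
$U_{\pi_{s+1}(i)}$. If $i\in\cI_{s+1}$ then $\pi_s(i)=\pi_{s+1}(i)=i$, which
gives also the second assertion. This proves the claim.

In order to obtain Theorem \ref{thm2.2} choose $\ka$ so that
$\Del_s+\la<\rho<\Del_{s+1}-\la$ and take each $U_l$ inside the
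$\del$-neighborhood of $K_l$. By (\ref{4.6}), with probability tending to one no
$s$-transition starts in $[\theta_s,n(\ve)]$, and (\ref{2.8}) follows from
(\ref{4.5}) and (\ref{4.7}).

In order to obtain Theorem \ref{thm2.1} take $\la<\gam$ and set
$n^\pm=[e^{(V^s_i\pm\la)/\ve}]$. By (\ref{4.7}) and (\ref{4.6}), with probability
tending to one $\tau>n^-$ and no $s$-transition from $i$ to an index $j$ with
$V^s_{ij}>V^s_i$ starts in $[\theta_s,n^+]$. On the other hand, apply Lemma
\ref{lem3.1} to the last $[c_0n/2]$ steps before $n$. By (\ref{4.3}) and
(\ref{3.3}), for $n\geq n^+$,
\[
P\{\tau>n\}\leq 2C_2\exp\big(-\tfrac14c_0\,n\,e^{-(V^s_i+3\ka_s)/\ve}\big).
\]
Hence $P\{\tau>n^+\}\to 0$ and $E\tau\leq 2n^+$, and both (\ref{2.6}) and
(\ref{2.7}) follow. \qed

\subsection{Large deviations at large times}\label{subsec4.3}

Here we prove Theorem \ref{thm2.3}. Let $r=N-1$ and $\theta=\theta_r$. We show by
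the downward induction in $s$ that for $l\in\cI_s$, $p=r-s+1$ and all
$t\geq p\theta$,
\begin{equation}\label{4.8}
e^{-(W_l+p\la)/\ve}\leq\lP(\xi_t\in U_l)\leq\uP(\xi_t\in U_l)\leq
e^{-(W_l-p\la)/\ve}.
\end{equation}
For $s=r$ this follows from (\ref{4.1}). Assume (\ref{4.8}) for some $s\geq 1$
and let $t\geq(p+1)\theta$. We have to consider only the new index $i_s$.

By $(a_s)$ the upper probability that the path avoids $\cU_s$ during
$[t-\theta,t]$ is bounded by $e^{-\infty/\ve}$. Otherwise, we cut the path at its
last visit to $\cU_s$, as in (\ref{4.4}), and obtain
\[
\uP(\xi_t\in U_{i_s})\leq e^{-\infty/\ve}+\sum_{l\in\cI_s}
\sup_{u\geq p\theta}\uP(\xi_u\in U_l)\,\Sigma^{s-1}_{li_s}\,\Theta_s.
\]
This gives the upper bound in view of (\ref{2.9}), $(b_{s-1})$ and $(a_s)$.

For the lower bound take $l$ which attains the minimum in the definition of
$W_{i_s}$. The event $\{\xi_t\in U_{i_s}\}$ contains the events
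\[
\cE(u)=\{\xi_{t-u-T_{s-1}}\in U_l\}*\cA^{s-1}_{li_s}*\cS^{s-1}_{i_s}(u),
\]
where $u$ runs over multiples of $T_0$ in $[h,T_s]$. These events are disjoint.
Indeed, let $u<u'$. On $\cE(u')$ the path is in $U_{i_s}$ at the time $t-u'$ and
it avoids $U_l$ during $[t-u',t]$. If $u'-u\geq T_{s-1}$ then this contradicts
$\xi_{t-u-T_{s-1}}\in U_l$. If $T_0\leq u'-u<T_{s-1}$ then it contradicts the
fact that on $\cE(u)$ the path avoids $U_{i_s}$ during
$[t-u-T_{s-1},t-u-T_0]$. By superadditivity, $(c_{s-1})$ and (\ref{4.2}),
\[
\lP(\xi_t\in U_{i_s})\geq\frac{T_s}{4T_0}
\exp\big(-(W_l+p\la+V^{s-1}_{li_s}+\ka_{s-1})/\ve\big).
\]
Since $T_s=[e^{(\Del_s-2\ka_{s-1})/\ve}]$, this completes the proof of
(\ref{4.8}).

Now let $t=(N+1)\theta$. If $G$ is closed, we cut the path at its last visit to
$\cU_0$ during $[t-\theta,t]$. If there is no such visit we use $(a_0)$. By
(\ref{3.5}) and (\ref{4.8}),
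\[
\uP(\xi_t\in G)\leq e^{-\infty/\ve}+\sum_{i=1}^N
e^{-(W_i+V(K_i,G)-N\la-\ka)/\ve}.
\]
If $G$ is open then (\ref{4.8}), (\ref{3.6}) and (\ref{3.2}) give for each $i$,
\[
\lP(\xi_t\in G)\geq e^{-(W_i+V(K_i,G)+N\la+\ka)/\ve}.
\]
If $\Del_r+\la<\rho$ then Lemma \ref{lem3.1} applies to the interval $[n-t,n]$
for all $n\geq e^{\rho/\ve}$. Since $\ka$ can be taken arbitrarily small,
(\ref{2.10}) and (\ref{2.11}) follow. \qed

\section{Transitions for commuting dynamical systems}\label{sec5}

Let $2\leq b_1<\cdots<b_\ell$ be integers and let $f_jx=b_jx\pmod 1$ act on
$[0,1)$ considered with the Lebesgue measure $P$. We study here the deterministic
slow motion
\begin{equation}\label{5.1}
\Xi(n)=\Xi(n-1)+\ve F\big(\Xi(n-1),f_1^nx,\ldots,f_\ell^nx\big),
\end{equation}
where $F(\xi,x_1,\ldots,x_\ell)$ is Lipschitz continuous in $\xi$ and depends on
each $x_j$ only through its first $p$ digits in the base $b_j$. The thermodynamic
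formalism for the corresponding sums is proposed as a problem in \cite{Fa}
already for the doubling and tripling maps, but we will not need it.

The word formed by the first $p$ digits of $f_j^nx$ is a finite Markov chain in
$n$ which satisfies the Doeblin condition with $n_0=p$. Let $Y_1,\ldots,Y_\ell$
be independent chains with these distributions. We define $H$ by (\ref{2.3}) and
obtain $\bar F$ and $F^0$ by integration with respect to the Lebesgue measure.

\begin{theorem}\label{thm5.1}
Under the assumptions (A1) and (A2), Theorems \ref{thm2.1}--\ref{thm2.3} hold
true for the slow motion (\ref{5.1}).
\end{theorem}
\begin{proof}
Define $\uP$ and $\lP$ taking $(Y_1,\ldots,Y_{\ell-1})$ as the environment and
$Y_\ell$ as the noise. Our estimates of $\uP$ and $\lP$ did not use that the
independent Doeblin chains come from the same chain $X$, and so they remain
valid. Thus we need only a substitute for Lemma \ref{lem3.1}.

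Choose $c_0\in(0,1)$ so that $b_j^{1+2c_0}\leq b_{j+1}$ for all $j<\ell$. Call a
$b_j$-adic interval of length $b_j^{-a}$ good if for each $i<j$ it lies in a
single $b_i$-adic interval of length $b_i^{-a-[c_0a]-p}$. Counting endpoints of
the latter intervals we see that the intervals which are not good have total
length $O(e^{-ca})$ for some $c>0$. On a good interval all words with indices
$i<j$ are constant up to the time $a+[c_0a]$. On the other hand, the words with
the index $j$ from the time $a$ on are independent of the partition into
$b_j$-adic intervals of length $b_j^{-a}$.

Applying this for $j=2,\ldots,\ell-1$ we conclude that the joint distribution of
the first $\ell-1$ words on the time interval $[a,(1+c_0)a]$ is within
$O(e^{-ca})$ in total variation from the distribution of the environment. Next,
condition on a $b_\ell$-adic interval of length $b_\ell^{-a-p}$ contained in a
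good one. It determines $\Xi(a)$, the last word at the time $a$ and the first
$\ell-1$ words on $[a,(1+c_0)a]$, while the subsequent digits in the base
$b_\ell$ remain independent and uniform. As in Lemma \ref{lem3.1} it follows that
\[
P\{\Xi(a)\in U,\ \cE_a\}\leq\uP(U;\cE)+O(e^{-ca}),\qquad
P(\cE_a)\geq\lP(\cE)-O(e^{-ca}).
\]
In Section \ref{subsec4.2} such inequalities are used for $a$ at least of order
$1/\ve$ and the errors are summed over $a$, and so they contribute $o(1)$. In
Section \ref{subsec4.3} the time $a$ is exponentially large, and so the error is
bounded by $e^{-\infty/\ve}$. Hence all arguments of Section \ref{sec4} go
through.
\end{proof}

\begin{thebibliography}{Ki4}
\itemsep=\smallskipamount

\bibitem[Do]{Do} J. Doob, {\em Stochastic Processes}, Wiley, New York, 1953.

\bibitem[Fa]{Fa} A.-H. Fan, {\em Some aspects of multifractal analysis}, in:
Geometry and Analysis of Fractals, Springer, Heidelberg, 2014; arXiv:1411.4684.

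\bibitem[Fr1]{Fr1} M.I. Freidlin, {\em Sublimiting distributions and
stabilization of solutions of parabolic equations with a small parameter},
Soviet Math. Dokl. 18 (1977), 1114--1118.

\bibitem[Fr2]{Fr2} M.I. Freidlin, {\em The averaging principle and theorems on
large deviations}, Russ. Math. Surv. 33, No. 5 (1978).

\bibitem[FW]{FW} M.I. Freidlin and A.D. Wentzell, {\em Random Perturbations of
Dynamical Systems}, 3rd ed., Springer, Heidelberg, 2012.

\bibitem[Fu]{Fu} H. Furstenberg, {\em Nonconventional ergodic averages}, Proc.
Symp. Pure Math. 50 (1990), 43--56.

\bibitem[Ki1]{Ki1} Yu. Kifer, {\em Averaging in dynamical systems and large
deviations}, Invent. Math. 110 (1992), 337--370.

\bibitem[Ki2]{Ki2} Yu. Kifer, {\em Large deviations and adiabatic transitions
for dynamical systems and Markov processes in fully coupled averaging}, Mem.
Amer. Math. Soc. 201 (2009), no. 944.

\bibitem[Ki3]{Ki3} Yu. Kifer, {\em Nonconventional limit theorems in averaging},
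Ann. Inst. H. Poincar\'e Probab. Statist. 50 (2014), 236--255.

\bibitem[Ki4]{Ki4} Yu. Kifer, {\em Functional Erd\H os--R\'enyi law of large
numbers for nonconventional sums under weak dependence}, Electron. J. Probab. 22
(2017).

\bibitem[KV]{KV} Yu. Kifer and S.R.S. Varadhan, {\em Nonconventional large
deviations theorems}, Probab. Th. Rel. Fields 158 (2014), 197--224;
arXiv:1206.0156.

\bibitem[Sc]{Sc} E. Scoppola, {\em Renormalization group for Markov chains and
application to metastability}, J. Stat. Phys. 73 (1993), 83--121.

\end{thebibliography}
\end{document}
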